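# Supersymmetric Dark Energy from Non-Relativistic Neutrinos

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a technically natural supersymmetric theory of mass varying neutrinos in which non-relativistic neutrinos sustain the dark energy. No neutrino need be lighter than the relic temperature, and for an eV gravitino the dark sector need not be sequestered. Within collisionless kinetic theory we prove that the homogeneous state is nonlinearly stable at every temperature, with all three species included. Under the usual assumption that only light mass eigenstates are populated after nucleosynthesis, the mass sum seen by cosmology is $2m_1+m_2$. This can lie below the minimum implied by oscillations.

## I. INTRODUCTION

The dark energy density is about $(2\ {\rm meV})^4$, and oscillation experiments have measured neutrino mass scales of 9 and 50 meV. Fardon, Nelson and Weiner proposed to connect the two by letting neutrino masses depend on a scalar, the acceleron, whose value is set by the relic neutrinos [1]. Theories of such mass varying neutrinos (MaVaNs) face two difficulties. The scalar force tends to collect non-relativistic neutrinos into nuggets [2], and loops tend to overwhelm the scalar potential [3].

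The supersymmetric model of Ref. [4], which we call FNW, addresses both. Relic neutrinos displace the acceleron, which holds a second scalar in a false minimum, as in hybrid inflation [5]. However, the neutrino responsible must still be relativistic, with mass below about $10^{-4}$ eV, and the two neutrinos known to be massive must be nearly decoupled. The acceleron mass, about $10^{-7}$ eV, must be sequestered from gravity mediated supersymmetry breaking. Stability is argued only for the lightest species.

Can the neutrinos whose mass scales have been measured sustain dark energy in a theory which is both natural and stable?

Later hybrid models continued to rely on the lightest species [6,7]. Non-relativistic MaVaNs can avoid clumping if their force is not much stronger than gravity [8,9], and a density driven phase transition has recently been used to control the instability [10]. Those mechanisms do not protect the potential from loops. We know of no earlier model which meets both requirements.

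Here we give one. The relic neutrinos fill one member of a pseudo-Dirac pair and leave the other empty. They then source the acceleron at first order in its coupling, while a symmetry restricts loops to second order. The loop-sized acceleron mass turns out to be large enough to prevent nuggets.

Several ingredients are borrowed. Unequal populations of symmetry partners have been used to separate density effects from loops [11,12], although Ref. [12] finds the extension to active neutrinos difficult. Pseudo-Dirac splittings from a light scalar appear in Refs. [13,14], and the back-reaction of relic neutrinos on such a scalar was studied for one generation in Ref. [15]. A waterfall field with no coupling to neutrinos was used in Ref. [6]. Shift symmetries with stabilizer fields come from supergravity inflation [16], and our stability proof uses the energy-Casimir method [17].

Section II explains the mechanism. Section III presents the model, its quantum corrections and its cosmology. Section IV proves stability, Section V discusses signatures, and Section VI concludes.

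## II. DARK ENERGY FROM NON-RELATIVISTIC NEUTRINOS

Each populated Majorana state has the distribution $f_T(p)=1/(e^{p/T}+1)$ and density $n_\nu=3\zeta(3)T^3/2\pi^2$. Today $T=1.68\times10^{-4}$ eV and $n_\nu=8.6\times10^{-13}\ {\rm eV}^3$.

Consider one species of mass $m+g\phi$, with $m\gg T$, and a potential $m_A^2\phi^2/2$. The neutrinos displace the acceleron to $\phi=-gn_\nu/m_A^2$. A static perturbation changes their density by $\delta n_\nu=-(mT\ln2/\pi^2)\,g\,\delta\phi$. Long wavelengths therefore have a restoring force only if

$$m_A^2>\frac{\ln 2}{\pi^2}\,g^2mT. \tag{1}$$

Failure of Eq. (1) is the instability of Ref. [2]. When it holds, the mass shift is less than $2.6\,T^2/m$. So small a shift stores little energy, but it can still control a second field.

Loops generate $m_A^2\sim g^2m^2/16\pi^2$ times a large logarithm, which satisfies Eq. (1). They also generate a tadpole of at least $gm^3/16\pi^2$. This exceeds the source $gn_\nu$ by about $5\times10^3$ at the solar mass scale and $10^6$ at the atmospheric scale. We would like to keep the mass and forbid the tadpole.

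### A. Pseudo-Dirac pairs

Give an active neutrino a Dirac mass $m$ with a sterile neutrino of Majorana mass $\kappa\phi$. The eigenvalues are

$$m_\mp=\sqrt{m^2+\kappa^2\phi^2/4}\mp\kappa\phi/2. \tag{2}$$

The reflection $\phi\to-\phi$ exchanges them. Vacuum loops contain both states and are even in $\phi$. A gas containing only the lighter state has energy density $n_\nu(m-\kappa\phi/2)$ for $0<\kappa\phi\ll m$, and so keeps $\phi$ away from zero however cold it becomes.

The FNW model never uses this regime. Its waterfall field is the sterile sneutrino, which has a tachyonic mass of order $m$ and rolls once $\kappa\phi\lesssim m$. We will use a separate waterfall field with a protected mass.

## III. A SUPERSYMMETRIC PSEUDO-DIRAC MODEL

We add to the supersymmetric standard model three sterile neutrinos $n_i$, an acceleron superfield $a$, a waterfall superfield $w$, and two singlets $X,Y$. The Kähler potential is

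$$K=-\tfrac12(a-a^\dagger)^2-\tfrac12(w-w^\dagger)^2+n_i^\dagger n_i+X^\dagger X+Y^\dagger Y+\dots, \tag{3}$$

and is invariant under real shifts of $a$ and $w$. Below the weak scale the superpotential is

$$W=m_i\,\ell_i n_i+\frac{\kappa_{ij}}{\sqrt2}\,a\,n_in_j+\sqrt2\,\lambda\,Xaw+hY\Big(w^2-\frac{v^2}{2}\Big). \tag{4}$$

We label the Dirac masses so that $0<m_1<m_2<m_3$, for either mass ordering.

We impose two exact discrete symmetries. The first is a $Z_4$ lepton number, under which $\ell\to i\ell$, $n\to-in$, $a\to-a$ and $X\to-X$. The second reverses the signs of $w$ and $X$. We take $\kappa$, $\lambda$ and $h$ to be the only spurions which break the two shifts, continuous lepton number, and the phase rotations of $X$ and $Y$.

Supersymmetry breaking gives soft masses of a common order $\tilde m$ to the sterile sneutrinos, $X$, $Y$, ${\rm Im}\,a$ and ${\rm Im}\,w$. Loops involving the Dirac Yukawa couplings make $\tilde m\gtrsim m_3$ [4]. Without sequestering, $\tilde m$ is of order the gravitino mass, which can be about 1 eV in low scale gauge mediation. We assume these masses squared are positive.

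The light fields are $\phi=\sqrt2\,{\rm Re}\,a$ and $\sigma=\sqrt2\,{\rm Re}\,w$. Integrating out $X$ in the presence of a trilinear soft term $A_X$ multiplies $|\partial W/\partial X|^2$ by $1-|A_X|^2/m_X^2$, and similarly for $Y$. We assume these factors are positive and absorb them into the couplings. Then

$$V_{\rm tot}=V(\phi)+\frac{\lambda^2}{2}\phi^2\sigma^2+\frac{h^2}{4}(\sigma^2-v^2)^2,\qquad V(\phi)=\frac{m_A^2}{2}\phi^2+\dots \tag{5}$$

Here $m_A^2$ is a soft term of second order in the spurions, also taken positive. As in FNW, we assume that the true vacuum has zero energy.

Write $\mu=hv$. For $|\phi|>\phi_c\equiv\mu/\lambda$ the waterfall field rests at $\sigma=0$, where it stores the energy $V_0=\mu^2v^2/4$.

### A. Radiative corrections and the small couplings

The discrete symmetries make the potential even in $\phi$ and in $\sigma$ to all orders, so neither field has a tadpole. The shift symmetries require each field to appear with a spurion, and the phase symmetries require the spurions to appear as $\kappa^\dagger\kappa$, $|\lambda|^2$ or $|h|^2$. With unbroken supersymmetry there is only wave function renormalization. Up to factors of order one, the mass corrections are therefore

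$$\delta m_A^2\sim\epsilon\,\tilde m^2({\rm Tr}\,\kappa^\dagger\kappa+\lambda^2),\qquad 
\delta\mu^2\sim\epsilon\,\tilde m^2(\lambda^2+h^2), \tag{6}$$

where $\epsilon=\ln(\Lambda^2/\tilde m^2)/16\pi^2$. Even for a cutoff $\Lambda=M_{\rm Pl}$ we have $\epsilon\simeq0.8$. The same counting applies to gravity mediated terms, so the light fields need no sequestering.

One further term is allowed. A singlet tadpole $\delta W\sim h\tilde mM_{\rm Pl}Y$ [18] renormalizes $v^2$. The model is thus technically natural if

$$m_A^2\gtrsim\epsilon\,\tilde m^2({\rm Tr}\,\kappa^\dagger\kappa+\lambda^2),\qquad 
\mu^2\gtrsim\epsilon\,\tilde m^2\lambda^2,\qquad v^2\gtrsim\tilde mM_{\rm Pl}. \tag{7}$$

The couplings themselves may be arbitrarily small, since setting any one to zero restores a symmetry.

We will also need the shape of the correction to $V$. Neglecting Dirac masses and trilinear terms, a sterile multiplet with fermion mass $M\propto\phi$ and soft mass $m_N$ contributes

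$$V_1=\frac{1}{32\pi^2}\Big[(m_N^2+M^2)^2\Big(\ln\frac{m_N^2+M^2}{\Lambda^2}-\frac32\Big)-M^4\Big(\ln\frac{M^2}{\Lambda^2}-\frac32\Big)\Big]. \tag{8}$$

Summing over multiplets gives $\delta m_A^2\simeq-2\epsilon\, m_N^2{\rm Tr}\,\kappa^\dagger\kappa$, in agreement with Eq. (6). The second derivative of Eq. (8) with respect to $M^2$ is $\ln(1+m_N^2/M^2)/16\pi^2>0$. Accordingly, we allow $V$ to be any convex function of $\phi^2$ with $V''(0)=m_A^2$. This implies $V''\ge V'/\phi\ge m_A^2$.

### B. Three generations

The neutrino mass matrix is

$${\cal M}=\begin{pmatrix}0&m\\ m&\kappa\phi\end{pmatrix},\qquad m={\rm diag}(m_1,m_2,m_3). \tag{9}$$

Let $s_1(\phi)\le\dots\le s_6(\phi)$ be the eigenvalues of ${\cal M}^\dagger{\cal M}$. At large $\phi$ the lowest three belong to the light seesaw states. If $s_3<s_4$ for all $\phi>0$, neutrinos which start in these three levels remain in them as $\phi$ slowly falls.

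A solvable choice with this property is

$$\kappa=\begin{pmatrix}0&0&\kappa_{13}\\0&\kappa_{22}&0\\ \kappa_{13}&0&0\end{pmatrix},\qquad \kappa_{13},\kappa_{22}>0. \tag{10}$$

It respects a $U(1)$ under which the $n_i$ have charges $(1,0,-1)$ and the $\ell_i$ have the opposite charges. Charged lepton Yukawa couplings break this symmetry weakly, so we will also prove stability for all couplings sufficiently near Eq. (10).

With Eq. (10), ${\cal M}^\dagger{\cal M}$ splits into three $2\times2$ blocks. One has $(i,j)=(2,2)$ and two have $(i,j)=(1,3)$. The eigenvalues $s\le\hat s$ of a block satisfy

$$s\hat s=m_i^2m_j^2,\qquad s+\hat s=m_i^2+m_j^2+\kappa_{ij}^2\phi^2. \tag{11}$$

For $\phi>0$, the three lower roots lie below $m_2^2$ and the three upper roots lie above it. As $\phi\to0$ the occupied masses tend to $m_1,m_1,m_2$. The lightest pair is full, the heaviest is empty, and the middle pair is half full, as Section II requires.

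### C. The universe from $T\sim1$ MeV to the present

Like FNW, we take as an initial condition that after weak decoupling only the light eigenstates are populated, with distribution $f_T$, and that the scalars are near their minimum. This requires additional early universe physics in both models, since otherwise the sterile states thermalize [19]. The remedy of Ref. [19], a linear coupling to electrons, is forbidden by our $Z_4$. Switching on the Dirac masses after decoupling is a possible alternative, but we do not construct that earlier history here.

The acceleron follows the minimum $\phi_0(T)$ of

$$V_{\rm eff}=V(\phi)+\sum_{\alpha=1}^3\int_p f_T(p)\sqrt{p^2+s_\alpha(\phi)},\qquad \int_p\equiv2\int\frac{d^3p}{(2\pi)^3}. \tag{12}$$

We show below that this minimum is unique for $\phi>0$ and nondegenerate. For Eq. (10), each occupied $s_\alpha$ decreases with $\phi$. Hence $\partial_TV_{\rm eff}'<0$, and $\phi_0$ falls monotonically as the universe cools.

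At high temperature, with quadratic $V$, the neutrinos contribute $T^2\sum_\alpha s_\alpha/24$ and

$$\phi_0^4\simeq\frac{T^2}{12m_A^2}\Big(\frac{m_2^4}{\kappa_{22}^2}+\frac{2m_1^2m_3^2}{\kappa_{13}^2}\Big). \tag{13}$$

For comparable couplings, the light masses grow from their seesaw values toward the Dirac values until $T\sim m_A/\kappa_{22}$. For $T\ll m_2$, only the half filled pair gives a linear term, and

$$\phi_0\simeq\frac{\kappa_{22}\,n_\nu}{2m_A^2}. \tag{14}$$

The dark energy survives today if $\phi_0>\phi_c$. Equation (7) permits $m_A\sim\kappa_{22}\tilde m$ and $\phi_c\sim\tilde m$, in which case the condition is

$$\kappa_{22}\lesssim n_\nu/\tilde m^3. \tag{15}$$

The corresponding condition in FNW is $m_1\lesssim T$. A bound on a neutrino mass has become a bound on a technically natural coupling.

As an example, take $(m_1,m_2,m_3)=(5,10,50)$ meV, so that every species is non-relativistic today. For $0.1\ {\rm eV}\le\tilde m\le1$ eV, choose

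$$\begin{gathered}
\kappa_{13}=\kappa_{22}=3\times10^{-15}\,\frac{\rm eV}{\tilde m},\qquad \lambda=3\times10^{-21}\,\frac{\rm eV}{\tilde m},\\
m_A=10^{-14}\ {\rm eV},\qquad \mu=10^{-20}\ {\rm eV},\qquad v=10^{15}\ {\rm eV}.
\end{gathered} \tag{16}$$

The estimates (6) are then $0.2\,m_A^2$ and $0.07\,\mu^2$, and $v^2\gg\tilde mM_{\rm Pl}$. The stored energy is $V_0=2.5\times10^{-11}\ {\rm eV}^4$. Today $\phi_0=13\ {\rm eV}^2/\tilde m$, which exceeds $\phi_c=3.3\,\tilde m$. The neutrinos release the waterfall field after a further expansion by a factor $1.6\,({\rm eV}/\tilde m)^{2/3}$.

Small acceleron oscillations of frequency $\omega$ conserve $\omega\,\delta\phi^2/T^3$. By Eqs. (13) and (14), a fractional displacement $\delta$ at $T=1$ MeV becomes about $0.5\,\delta\,(\tilde m/{\rm eV})^{3/2}$ today. The acceleron therefore need not start very close to its minimum.

## IV. STABILITY

We work at fixed $T$ in a periodic box of any size well inside the horizon, and neglect gravity. The distributions $f_\alpha({\bf x},{\bf p},t)$ obey Liouville's equation with the Hamiltonians $E_\alpha=\sqrt{p^2+s_\alpha(\phi)}$, which preserves the bound $0\le f_\alpha\le1/2$. We set $\sigma=0$ until Section IV D. The acceleron obeys

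$$\ddot\phi-\nabla^2\phi+V'+\sum_\alpha s_\alpha'\int_p\frac{f_\alpha}{2E_\alpha}=0. \tag{17}$$

Scattering is negligible at the couplings (16). The decay $\nu_2\to\nu_1\phi$ is absent for Eq. (10). Away from it the rate is of order $|\kappa_{12}|^2m_2/32\pi$, which is below the Hubble rate for $|\kappa_{12}|\lesssim10^{-15}$.

We state the result for general $\kappa$. Suppose that $\kappa_{22}\ne0$ and that $s_3<s_4$ for $\phi>0$. Let $L(\phi)$ be the restriction of ${\cal M}^\dagger{\cal M}$ to the occupied levels, written as a $3\times3$ matrix in an analytic orthonormal frame. Define

$$B={\rm Tr}(L'L^{-1}L'),\qquad D=\phi L''-L'.$$

For a Hermitian matrix $H$, let $H_-=(|H|-H)/2$ be its negative part. Assume there are constants $\bar m$ and $m_*<m_A$ such that, for all $\phi>0$,

$$s_3\le\bar m^2, \tag{18a}$$

$$\bar m^2\Big[\tfrac19{\rm Tr}\,(L'')_-+\tfrac1{30}B\Big]\le m_*^2, \tag{18b}$$

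$${\rm Tr}\,D>\phi B+2\,{\rm Tr}\,D_-. \tag{18c}$$

*Then, at every $T>0$, $V_{\rm eff}$ has exactly one stationary point $\phi_0>0$, and it depends smoothly on $T$. There is a conserved functional $\Delta{\cal H}$, vanishing in this homogeneous state, such that*

$$\Delta{\cal H}\ge\int d^3x\Big[\tfrac12\dot\phi^2+\tfrac12(\nabla\phi)^2+c\,(|\phi|-\phi_0)^2+\sum_\alpha\int_pd_\alpha\Big] \tag{19}$$

*for perturbations of any amplitude. Here $c>0$, and $d_\alpha\ge0$, defined below, measures the departure of $f_\alpha$ from equilibrium.*

*The conditions (18) hold for the couplings (10), and for all couplings sufficiently near them, whenever*

$$m_A^2>m_2^2\Big[\frac1{30}+\frac{2m_1^2}{9(m_3^2-m_1^2)}\Big]{\rm Tr}\,\kappa^\dagger\kappa. \tag{20}$$

For $m_1\le m_3/\sqrt3$, or about 35 meV, the bracket is less than 0.15. The natural mass (7), with $\tilde m\gtrsim m_3$, then exceeds the threshold. The example (16) exceeds it by more than a factor of $10^3$.

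### A. A conserved functional

Let $\phi_0>0$ be any stationary point of $V_{\rm eff}$, and put $s_\alpha^0=s_\alpha(\phi_0)$. One exists, because $V_{\rm eff}$ grows at infinity and has negative slope at $0^+$. Indeed, the slopes of $s_1$ and $s_2$ cancel there, while $s_3'=-m_2|\kappa_{22}|$.

Regular solutions conserve the energy and the phase space integral of any function of $f_\alpha$. They therefore conserve

$${\cal H}=\int d^3x\Big[\tfrac12\dot\phi^2+\tfrac12(\nabla\phi)^2+V+\sum_\alpha\int_p\big(E_\alpha f_\alpha+C_\alpha(f_\alpha)\big)\Big], \tag{21}$$

where we choose

$$C_\alpha(f)=-\int_0^fd\xi\,\sqrt{s_\alpha^0+T^2\ln^2(1/\xi-1)}.$$

This function is strictly convex on $[0,1/2]$. On that interval, $Ef+C_\alpha(f)$ is smallest at

$$f=F_\alpha(E)\equiv f_T\Big(\sqrt{\max(E^2-s_\alpha^0,0)}\Big).$$

The minimum value has $E$ derivative $F_\alpha(E)$ and vanishes at infinity, so it equals $-\int_E^\infty F_\alpha\,dE'$. Let $d_\alpha$ be the excess of $E_\alpha f_\alpha+C_\alpha(f_\alpha)$ over this minimum. It vanishes only for $f_\alpha=F_\alpha(E_\alpha)$, which is $f_T$ when $\phi=\phi_0$.

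Integrating the minimum over momenta and subtracting the homogeneous value gives the identity

$$\Delta{\cal H}=\int d^3x\Big[\tfrac12\dot\phi^2+\tfrac12(\nabla\phi)^2+\Omega(\phi)-\Omega(\phi_0)+\sum_\alpha\int_pd_\alpha\Big], \tag{22}$$

with

$$\Omega=V+\sum_\alpha G_\alpha(s_\alpha),\qquad G_\alpha(s)=-\frac1{3\pi^2}\int_{\sqrt s}^\infty(E^2-s)^{3/2}F_\alpha(E)\,dE. \tag{23}$$

The function $\Omega$ is even, and $\Omega'(\phi_0)=V_{\rm eff}'(\phi_0)=0$. It remains to show that $\phi_0$ is its global minimum.

### B. Convexity

We first bound the derivatives

$$G_\alpha'=\frac1{2\pi^2}\int_{\sqrt s}^\infty\sqrt{E^2-s}\,F_\alpha\,dE,\qquad 
G_\alpha''=-\frac1{4\pi^2}\int_0^\infty\frac{dp}{E}F_\alpha(E),$$

where $E=\sqrt{p^2+s}$ in the second integral. By Eq. (18a), only $0<s,s_\alpha^0\le\bar m^2$ is needed.

Put $q=\sqrt{\max(s_\alpha^0-s,0)}$. Then $F_\alpha\le f_T(\max(p-q,0))$, so $\int F_\alpha\,dp\le q/2+T\ln2$. Using $E\ge\sqrt s$ and $q\sqrt s\le\bar m^2/2$, we find

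$$G_\alpha''\ge-\frac{\gamma}{s},\qquad \gamma\equiv\frac{\bar mT\ln2+\bar m^2/4}{4\pi^2}. \tag{24}$$

The integral in $G_\alpha'$ is at most $\int_0^\infty EF_\alpha\,dE=s_\alpha^0/4+\pi^2T^2/12$. Since $F_\alpha(E)\ge f_T(E)$, it is at least $\int_0^\infty(E-\bar m)f_T(E)\,dE$. Thus

$$k\le G_\alpha'\le k+2\gamma,\qquad k\equiv\frac{T^2}{24}-\frac{\bar mT\ln2}{2\pi^2}. \tag{25}$$

We also have $0\le G_1'\le G_2'\le G_3'$ at equal arguments, because $F_1\le F_2\le F_3$.

Now let $r$ denote either $\phi$ or $\phi^2$, and use subscripts $r$ for derivatives. Away from level crossings, second order perturbation theory in the eigenbasis of $L$ gives

$$\Omega_{rr}=V_{rr}+\sum_\alpha\Big[G_\alpha'(L_{rr})_{\alpha\alpha}+G_\alpha''(L_r)_{\alpha\alpha}^2\Big]+2\sum_{\alpha<\beta}|(L_r)_{\alpha\beta}|^2\,\frac{G_\beta'(s_\beta)-G_\alpha'(s_\alpha)}{s_\beta-s_\alpha}.$$

Identically degenerate levels have no off-diagonal element and drop out of the last sum. For the others, the ordering of the $G_\alpha'$ and Eq. (24) bound the fraction from below by

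$$-\gamma\,\frac{\ln(s_\beta/s_\alpha)}{s_\beta-s_\alpha}\ \ge\ -\frac\gamma2\Big(\frac1{s_\alpha}+\frac1{s_\beta}\Big).$$

Collecting terms,

$$\Omega_{rr}\ge V_{rr}+\sum_\alpha G_\alpha'(L_{rr})_{\alpha\alpha}-\gamma\,{\rm Tr}(L_rL^{-1}L_r). \tag{26}$$

Crossings among occupied levels are isolated, by analyticity [20]. At a crossing, the branch with the larger slope passes to the index with the larger $G'$. Hence $\Omega_r$ can only jump upward, and Eq. (26) suffices to establish convexity.

For $T\le3\bar m/2$ we take $r=\phi$. In this range $k+2\gamma\le0.107\,\bar m^2<\bar m^2/9$ and $\gamma\le0.0327\,\bar m^2<\bar m^2/30$. Equation (18b) then gives

$$\Omega''\ge m_A^2-m_*^2. \tag{27}$$

This proves Eq. (19) with $c=(m_A^2-m_*^2)/2$. Condition (18c) is not needed in this range, which includes the whole dark energy era.

For $T\ge3\bar m/2$ we take $r=\phi^2$, so that $V_{rr}\ge0$ and $4\phi^3L_{rr}=D$. Here $k>\gamma$, because $\pi^2\tau^2/6>3\tau\ln2+1/4$ for $\tau=T/\bar m\ge3/2$. Equations (25), (26) and (18c) give

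$$4\phi^3\,\Omega_{rr}\ \ge\ k\,{\rm Tr}\,D-2\gamma\,{\rm Tr}\,D_--\gamma\,\phi B\ >\ (k-\gamma)\,{\rm Tr}\,D\ >\ 0. \tag{28}$$

Thus $\Omega-\Omega(\phi_0)$ grows at least quadratically in $r-r_0$ near $r_0=\phi_0^2$, and at least linearly away from it. Since $(|\phi|-\phi_0)^2$ is bounded by both $(r-r_0)^2/r_0$ and $|r-r_0|$, Eq. (19) again holds for some $c>0$.

Finally, apply Eq. (19) to a constant $\phi>0$ with $f_\alpha=f_T$. It gives $V_{\rm eff}(\phi)-V_{\rm eff}(\phi_0)\ge c(\phi-\phi_0)^2$. Every stationary point is therefore a strict, nondegenerate global minimum on $\phi>0$. There is only one, and the implicit function theorem makes it smooth in $T$.

Equation (19) bounds any perturbation for all time in terms of its initial data. Moreover, a collisionless rearrangement of the relic neutrinos leaves the integrals of $C_\alpha$ unchanged, so $\Delta{\cal H}$ is its energy cost. Nuggets of any size or density have more energy than the homogeneous state.

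### C. Allowed couplings

For Eq. (10), $L$ is diagonal and its entries are the lower roots of Eq. (11). Condition (18a) holds with $\bar m=m_2$. Differentiating Eq. (11) with respect to $r=\phi^2$ gives

$$s_r=-\frac{\kappa_{ij}^2\,s}{\hat s-s},\qquad s_{rr}=\frac{2s_r^2}{s}\,\frac{\hat s}{\hat s-s}\ \ge\ \frac{2s_r^2}{s}. \tag{29}$$

Hence $D$ is positive and ${\rm Tr}\,D\ge2\phi B>0$. Condition (18c) holds with a factor of two to spare.

Equation (11) also implies $\kappa_{ij}^2\phi^2\le(\sqrt{\hat s}-\sqrt s)^2$, so that

$$\frac{s'^2}{s}=\frac{4\kappa_{ij}^4\phi^2s}{(\hat s-s)^2}\le\frac{4\kappa_{ij}^2\,s}{(\sqrt{\hat s}+\sqrt s)^2}\le\kappa_{ij}^2.$$

Summing over the blocks, $B\le{\rm Tr}\,\kappa^\dagger\kappa$. In the $(2,2)$ block, $s=m_-^2$ is convex in $\phi$ by Eq. (2). In each $(1,3)$ block,

$$s''\ge2s_r\ge-\frac{2\kappa_{13}^2m_1^2}{m_3^2-m_1^2}.$$

Since $2\kappa_{13}^2\le{\rm Tr}\,\kappa^\dagger\kappa$, Eq. (20) implies Eq. (18b).

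To treat nearby complex couplings we must control both ends of the range of $\phi$. At $\phi=0$ the three pairs are separated, and the middle one splits at first order, as $m_2^2\pm m_2|\kappa_{22}|\phi$. The projector on the occupied levels therefore extends analytically to $\phi=0$, jointly in the couplings [20]. At infinity, ${\cal M}/\phi$ tends to ${\rm diag}(0,\kappa)$ with $\kappa$ invertible. The projector and $\phi^2L$ are then analytic in $1/\phi$, and the seesaw formula gives $\phi^2L$ a positive definite limit. The gap $s_3<s_4$ persists near both ends, and by continuity it persists between them.

Fix the frame by parallel transport from infinity, which reproduces the diagonal $L$ for Eq. (10). Multiply Eq. (18c) by $(1+\phi)^3$. All quantities in Eq. (18) are then jointly continuous in $\kappa$ and in $\phi$ on the compact interval $[0,\infty]$.

For Eq. (10), inequality (18c) remains strict at both endpoints. At zero it reads $m_2\kappa_{22}>0$, and at infinity its sides are in the ratio two to one. All three conditions thus persist in a neighborhood, with slightly larger $\bar m$ and $m_*$. This completes the proof. The neighborhood is independent of $T$ and of a common rescaling of $\kappa$ and $m_A$, but we have not computed its size.

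### D. The waterfall field

Restoring $\sigma$ adds its kinetic and gradient energies to Eq. (22), and replaces $\Omega(\phi)-\Omega(\phi_0)$ by

$$U=\Omega(\phi)-\Omega(\phi_0)+\tfrac12(\lambda^2\phi^2-\mu^2)\sigma^2+\tfrac14h^2\sigma^4. \tag{30}$$

Stability can now only be local, since the true vacuum has lower energy. Put $\Phi=(\phi-\phi_0,\sigma)$. For $\phi_0>\phi_c$, $U$ has a nondegenerate minimum at $\Phi=0$ and is bounded below. Therefore $U\ge c_1|\Phi|^2-c_2|\Phi|^4$ with positive constants.

The Sobolev inequality then gives $\Delta{\cal H}\ge c_3\|\Phi\|^2-c_4\|\Phi\|^4$, where $\|\Phi\|^2=\int d^3x\,(|\nabla\Phi|^2+|\Phi|^2)$. A solution which starts with small $\|\Phi\|$ and small $\Delta{\cal H}$ cannot cross this barrier, and so remains small.

We can also bound the tunneling action in the potential $U$, in the manner of Ref. [21]. The potential is negative only where $|\phi|<\phi_c$. Hence

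$$U\ge-\frac{\mu^2\sigma^2(\phi-\phi_0)^2}{2(\phi_0-\phi_c)^2}\ge-\frac{\mu^2|\Phi|^4}{8(\phi_0-\phi_c)^2}.$$

For a Euclidean bounce, stationarity under dilations gives $S=\frac14\int|\partial\Phi|^2=-\int U$. The sharp Sobolev inequality in four dimensions [22] is $\int|\Phi|^4\le(3/32\pi^2)(\int|\partial\Phi|^2)^2$. Together these imply

$$S\ge\frac{16\pi^2(\phi_0-\phi_c)^2}{3\mu^2}. \tag{31}$$

For the example (16), this exceeds $10^{43}$ today.

## V. PHENOMENOLOGY

The dark energy is $V_0$, and it behaves as a cosmological constant until the waterfall field rolls. The $Z_4$ forbids a linear acceleron coupling to ordinary matter, so there is no tree level fifth force. The signatures lie in the neutrinos.

### A. The cosmological mass sum

Oscillation experiments see the masses $m_1,m_2,m_3$. The relic neutrinos occupy the three lowest of the six levels, and their masses add up to

$$\Sigma_{\rm cosmo}=2m_1+m_2. \tag{32}$$

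Their number and momentum distribution are standard. The minimum of Eq. (32) is 0.009 eV for normal ordering and 0.049 eV for inverted ordering, compared with the usual 0.059 and 0.10 eV.

DESI and microwave background data give a 95% upper limit near 0.06 eV for a cosmological constant [23]. Both orderings can lie below it here, although a precise comparison would need a fit with this spectrum. Other proposals lower the sum by conversion into new particles, by mass variation at late times, or by decay [24]. Here the reduction follows from the ordering of the levels as the seesaw turns off.

### B. Solar neutrinos

By Eq. (14), the middle pair is split by

$$\delta m_2^2=\frac{\kappa_{22}^2}{m_A^2}\,m_2n_\nu. \tag{33}$$

This grows as $(1+z)^3$ while the pair is non-relativistic. Equation (7) bounds it by about $m_2n_\nu/\tilde m^2$, whatever the size of the coupling.

The example gives $8\times10^{-16}\,({\rm eV}/\tilde m)^2\ {\rm eV}^2$, well below the solar limit of $2\times10^{-11}\ {\rm eV}^2$ [25]. For Eq. (10) the other two pairs are exactly Dirac. The conversion of low energy solar neutrinos into sterile states, which constrains the FNW model, is therefore negligible. Sources more distant than the Sun could probe Eq. (33).

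### C. Beta decay

As in FNW, all six states are light and the active block of Eq. (9) vanishes, so neutrinoless double beta decay is unobservable.

The capture of relic neutrinos on tritium is modified. Each occupied non-relativistic Majorana state contributes in proportion to its electron neutrino content [26]. Relative to three standard Majorana neutrinos, the rate is $|U_{e1}|^2+|U_{e2}|^2/2$, with states labeled by increasing mass. This is 0.83 for normal ordering and 0.36 for inverted ordering. Standard Dirac neutrinos give 0.5.

## VI. SUMMARY AND CONCLUSIONS

Natural and stable neutrino dark energy does not require a relativistic neutrino. A half filled pseudo-Dirac pair displaces the acceleron while a discrete lepton number forbids the vacuum tadpole, and shift symmetries protect both light scalars from gravity mediation. For an open set of couplings, an acceleron mass of natural size makes the homogeneous state the lowest energy arrangement of the relic neutrinos in the false minimum, at every temperature.

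The model inherits from FNW the assumptions of a vanishing true vacuum energy, suitable signs for the soft terms, and an initial population of light eigenstates. The last of these still needs a mechanism compatible with the $Z_4$. The value of $V_0$ is radiatively stable, but it is an input. Given these assumptions, the theory predicts a cosmological mass sum of $2m_1+m_2$, a pseudo-Dirac splitting proportional to the relic density, and a modified relic capture rate.
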